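\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Self Improvement of Poincar\'{e} Inequalities]{Poincar\'{e} Inequalities:
the Keith-Zhong Theorem in Rearrangement Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification Primary: 46E36, 46E30, 31E05.}

\begin{abstract}
We show that a Poincar\'{e} inequality with the gradient measured in a
rearrangement invariant space $X$ improves to the $p$-Poincar\'{e} inequality,
$1<p<\infty$, on every doubling metric measure space if and only if
$X\not\subset L^{p,1}$. This characterizes the spaces $X$ for which the
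inequality is open ended. We also identify the exponent of every modular
Orlicz-Poincar\'{e} inequality and obtain the corresponding sharp form of
Lewis's theorem on uniformly fat sets.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Heinonen and Koskela \cite{HeK}, first order analysis on a
metric measure space $(\Omega,d,\mu)$ has rested on two assumptions. One is
the doubling condition $0<\mu(2B)\leq D\mu(B)<\infty$. The other is the
$p$-Poincar\'{e} inequality: for some $C,\lambda\geq1$,
\begin{equation}
\osc(u,B):=\frac{1}{r\mu(B)}\int_{B}|u-u_{B}|\,d\mu\leq
C\left(\frac{1}{\mu(\lambda B)}\int_{\lambda B}g^{p}d\mu\right)^{1/p}.
\label{pPI}
\end{equation}
Here $B$ is any ball, $r$ is its radius, $u_{B}$ is the mean of $u$ on $B$,
and $g$ is an upper gradient\footnote{Our conventions are set out at the
beginning of Section \ref{trunc}.} of $u$. A fundamental theorem of Keith and
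Zhong \cite{KZ} says that on complete doubling spaces (\ref{pPI}) is \emph{open
ended}: if it holds for some $p>1$, then it holds for some smaller exponent.
Other proofs were given in \cite{EB2} and \cite{KLVZ}.

Sobolev spaces built on finer scales call for other norms on the right hand
side. Let
\[
g_{B}^{\ast}(t)=\inf\{s\geq0:\mu(B\cap\{g>s\})\leq t\mu(B)\},\quad0<t<1.
\]
Given a rearrangement invariant (r.i.) space $X$ on $(0,1)$, the
$X$-Poincar\'{e} inequality reads
\begin{equation}
\osc(u,B)\leq C\Vert g_{\lambda B}^{\ast}\Vert_{X}.\label{XPI}
\end{equation}
It appears in \cite{Bj} for Orlicz spaces, in \cite{CM} for Lorentz spaces,
and in \cite{MO} for general r.i.\ spaces. For a Young function $\Psi$ there
is also the modular inequality of Tuominen \cite{Tu},
\begin{equation}
\osc(u,B)\leq C\,\Psi^{-1}\left(\frac{1}{\mu(\lambda B)}\int_{\lambda B}
\Psi(g)\,d\mu\right).\label{PsiPI}
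\end{equation}
Which of these inequalities are open ended, and which of the classical
inequalities (\ref{pPI}) do they imply?

Partial answers are available. Dejarnette \cite{De} adapted the method of
\cite{KZ} to Orlicz-Poincar\'{e} inequalities, under additional hypotheses on
the Young function. Eriksson-Bique \cite[Theorems 1.4 and 1.5]{EB1} proved,
without such hypotheses, that these inequalities imply (\ref{pPI}) for
\emph{some} finite $p$. As he points out, his method does not control the
exponent effectively. On the weighted real line Poincar\'{e} inequalities are
conditions of Muckenhoupt type (cf.\ \cite{BBK}, \cite{Bj}), so that in this
special case the Lorentz and the modular scales are covered by the classical
theorems of Chung, Hunt and Kurtz \cite{CHK} and of Kerman and Torchinsky
\cite{KT}. For general spaces we know of no published necessary and
sufficient condition.\footnote{In \cite[Section 1.1]{EB2} there is mention of
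unpublished work of L. Mal\'{y} on Lorentz-Poincar\'{e} inequalities that do
not self improve, and on general conditions for self improvement. We have not
seen that work and cannot say how far it overlaps with ours. In particular, we
claim no novelty for the failure of self improvement when $X=L^{p,1}$, which
on the line goes back in essence to \cite{CHK}.}

In this paper we answer both questions, for all r.i.\ spaces and all Young
functions. The dividing line is the Lorentz space $L^{p,1}=L^{p,1}(0,1)$. In
fact no norm is needed in the hypothesis: it is enough to control the
functions whose rearranged gradient lies below one fixed function outside
$L^{p,1}$.

\begin{theorem}
\label{main}Let $\Omega$ be a doubling metric measure space and let
$1<p<\infty$. Then each of the following conditions implies the other three.

\begin{enumerate}
\item[(i)] There exist $\lambda\geq1$ and a non-increasing function
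$h:(0,1)\rightarrow[0,\infty)$, with
\[
\int_{0}^{1}h(t)\,t^{1/p}\frac{dt}{t}=\infty,
\]
such that $\osc(u,B)\leq1$ whenever $g_{\lambda B}^{\ast}\leq h$.

\item[(ii)] $\Omega$ supports the $X$-Poincar\'{e} inequality for some r.i.\
space $X\not\subset L^{p,1}$.

\item[(iii)] $\Omega$ supports the $p$-Poincar\'{e} inequality.

\item[(iv)] $\Omega$ supports the $q$-Poincar\'{e} inequality for some
$q\in(1,p)$.
\end{enumerate}

\noindent On the other hand, there is a complete geodesic doubling space which
supports the $X$-Poincar\'{e} inequality for every r.i.\ space
$X\subset L^{p,1}$, and on which (iii) fails.
\end{theorem}

The implication (iii)$\Rightarrow$(iv) is the theorem of Keith and Zhong; we
do not use it, and it is reproved along the way. The new assertion is that
(i) or (ii) suffices. For example, the inequalities with $X=L^{p,s}$, $1<s<p$,
and with $X=L^{p}(\log L)^{p-1}$ are formally weaker than (\ref{pPI}). From
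either of them H\"{o}lder's inequality only gives the exponents larger than
$p$, and applying \cite{KZ} to each of those exponents does not, by itself,
reach $p$. By Theorem \ref{main} both inequalities are equivalent to
(\ref{pPI}), whereas those with $X=L^{p,1}$ or
$X=L^{p}(\log L)^{p-1+\varepsilon}$ are not.

The proof, given in Sections \ref{trunc} and \ref{proof}, uses two ideas from
earlier work. Averaging Lipschitz truncations taken at several levels, and
then absorbing an error term, comes from \cite{KZ} (cf.\ also \cite{KLVZ}).
Working with an extremal constant for pairs of points, together with Lemma
\ref{standard}(a) below, comes from \cite{EB2}. What we add is to leave the
levels and the weights of the average free, to read them off from $h$, and to
estimate the rearrangement of the resulting gradient instead of its norm. The
factor that normalizes the weights then turns out to be exactly a Lorentz
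$L^{q,1}$ norm.

Section \ref{ri} contains the consequences. If $p_{X}=\sup\{q:X\subset
L^{q}\}$, then (\ref{XPI}) is open ended if and only if $p_{X}=\infty$ or
$X\not\subset L^{p_{X},1}$ (Theorem \ref{class}). The inequality (\ref{PsiPI})
is equivalent to (\ref{pPI}), with $p$ the lower index of $\Psi$, whenever
this index is finite (Theorem \ref{orlicz}). Finally, the same threshold
$L^{p,1}$ governs the self improvement of capacity density conditions (Theorem
\ref{fat}).

We write $a\preceq b$ when $a\leq Cb$ with $C$ independent of the functions,
points and balls under consideration, and $a\simeq b$ when
$a\preceq b\preceq a$.

\section{Self Improvement by Truncation\label{trunc}}

Throughout, $(\Omega,d)$ is a metric space and $\mu$ is a Borel measure that is
doubling with constant $D$. Balls are open and come with a center and a
radius. By a \emph{pair} $(u,g)$ we mean a Lipschitz function $u$ on $\Omega$
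together with a bounded upper gradient $g$, that is, a bounded Borel function
$g\geq0$ such that $|(u\circ\gamma)^{\prime}|\leq g\circ\gamma$ a.e.\ for every
curve $\gamma$ parametrized by arc length.

All Poincar\'{e} inequalities, as well as condition (i) of Theorem \ref{main},
are required for pairs only. With this convention completeness plays no role.
If $\Omega$ is complete, then (\ref{pPI}) for pairs implies (\ref{pPI}) for
all locally integrable functions and all their upper gradients (cf.\
\cite[Theorem 2]{Ke}), so that we obtain the usual $p$-Poincar\'{e}
inequalities.

Two Lipschitz functions on an interval have the same derivative a.e.\ on the
set where they coincide. This gives the following \emph{gluing rule}, by which
all upper gradients below are computed. If $(u_{j},g_{j})$ are finitely many
pairs, $\{S_{j}\}$ is a Borel partition of $\Omega$, and $v$ is a Lipschitz
function with $v=u_{j}$ on $S_{j}$, then $(v,\sum g_{j}\chi_{S_{j}})$ is a
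pair.

We normalize the Lorentz norms of $h\geq0$ on $(0,1)$ by
\[
\Vert h\Vert_{q,1}=\int_{0}^{\infty}|\{h>s\}|^{1/q}ds
=\frac{1}{q}\int_{0}^{1}h^{\ast}(t)\,t^{1/q}\frac{dt}{t},
\]
where $h^{\ast}$ is the non-increasing rearrangement of $h$. By monotone
convergence,
\begin{equation}
\lim_{q\uparrow p}\Vert h\Vert_{q,1}=\Vert h\Vert_{p,1},\qquad
\lim_{q\rightarrow\infty}\Vert h\Vert_{q,1}=\Vert h\Vert_{\infty}.
\label{limits}
\end{equation}

Let $M$ be the uncentered Hardy-Littlewood maximal operator and let
$M_{q}g=(M(g^{q}))^{1/q}$. The function $M_{q}g$ is lower semicontinuous,
$g\leq M_{q}g$ a.e., and (cf.\ \cite[Chapters 1 and 2]{He})
\begin{equation}
\mu\{M_{q}g>s\}\preceq s^{-q}\int_{\Omega}g^{q}d\mu.\label{weak}
\end{equation}
We also need two known estimates (for the first one cf.\ \cite[Section
2]{EB2}). It matters that their constants depend on $D$ alone, so we include
the proofs.

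\begin{lemma}
\label{standard}(a) If $f\geq0$ and the ball $B$ contains a point $x$ with
$Mf(x)\leq a$, then
\[
\mu(B\cap\{Mf>s\})\leq D^{5}\,\frac{a}{s}\,\mu(B),\quad s>0.
\]

(b) If $v$ is Lipschitz and $\osc(v,B)\leq K$ for all balls centered at $x$,
then
\[
\frac{1}{\mu(B(x,r))}\int_{B(x,r)}|v-v(x)|\,d\mu\leq3DKr,\quad r>0.
\]
If the same hypothesis also holds at $y$, then
$|v(x)-v(y)|\leq9D^{3}K\,d(x,y)$.
\end{lemma}

\begin{proof}
(a) We may assume that $s>D^{5}a$. Let $B^{\prime}$ be a ball that meets $B$
and satisfies $f_{B^{\prime}}>s$. If its radius were at least that of $B$, we
would have $x\in3B^{\prime}$ and $f_{B^{\prime}}\leq D^{2}f_{3B^{\prime}}\leq
D^{2}a$, which is impossible. So its radius is smaller, and
$B^{\prime}\subset3B$. By the $5r$-covering lemma there are disjoint balls
$B_{i}$ of this kind such that the balls $5B_{i}$ cover $B\cap\{Mf>s\}$, and
\[
\sum_{i}\mu(5B_{i})\leq\frac{D^{3}}{s}\int_{3B}f\,d\mu\leq
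D^{5}\,\frac{a}{s}\,\mu(B).
\]

(b) Let $B_{j}=B(x,2^{-j}r)$. Then $|v_{B_{j+1}}-v_{B_{j}}|\leq DK2^{-j}r$,
whence $|v(x)-v_{B_{0}}|\leq2DKr$, and the first estimate follows. For the
second one let $r=d(x,y)$ and average $|v(x)-v(y)|\leq|v-v(y)|+|v-v(x)|$ over
$B(y,r)$. Since $B(y,r)\subset B(x,2r)\subset B(y,3r)$, we get
$|v(x)-v(y)|\leq3DKr+6D^{3}Kr$.
\end{proof}

\begin{definition}
A non-increasing function $h:(0,1)\rightarrow[0,\infty)$ is called admissible
(for $\Omega$) if there exists $\lambda\geq1$ such that $\osc(u,B)\leq1$ for
all pairs $(u,g)$ and all balls $B$ with $g_{\lambda B}^{\ast}\leq h$.
\end{definition}

By homogeneity, if $h$ is admissible and $g_{\lambda B}^{\ast}\leq Kh$, then
$\osc(u,B)\leq K$.

\subsection{Truncating the function}

Maz'ya's truncation method (cf.\ \cite{Ma}, \cite{HK}) shows that only the
behavior of $h$ near zero is relevant.

\begin{lemma}
\label{germ}If $h$ is admissible and $m\geq2$ is an integer, then
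$\frac{1}{m}\max\{h,h(1/m)\}$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $g_{\lambda B}^{\ast}\leq\max\{h,h(1/m)\}$. Taking quantiles of
$u$ on $\lambda B$, choose $-\infty=c_{0}<c_{1}\leq\dots\leq
c_{m-1}<c_{m}=\infty$ so that each set $U_{j}=\{c_{j-1}<u<c_{j}\}$ satisfies
$\mu(U_{j}\cap\lambda B)\leq\mu(\lambda B)/m$. The truncation
$u_{j}=\min\{\max\{u,c_{j-1}\},c_{j}\}$ has the upper gradient
$g\chi_{U_{j}}$. The rearrangement $(g\chi_{U_{j}})_{\lambda B}^{\ast}$
vanishes on $[1/m,1)$, and is therefore at most $h$. Thus
$\osc(u_{j},B)\leq1$. Since $u-\sum_{j}u_{j}$ is constant,
$\osc(u,B)\leq m$.
\end{proof}

\subsection{Truncating the gradient}

The next lemma is the main step. It assumes no Poincar\'{e} inequality. The
set $F$ will be empty until the end of Section \ref{ri}.

\begin{lemma}
\label{average}Let $1\leq q<\infty$, let $h$ be non-increasing on $(0,1)$ with
$\inf h>0$, and let $0<N<\Vert h\Vert_{q,1}$. There is a constant
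$S=S(h,q,N)>0$ with the following property. Let $(u,g)$ be a pair,
$G=M_{q}g$, $F\subset\Omega$ and $A\geq0$, and suppose that
\[
u\text{ is }As\text{-Lipschitz on }F\cup\{G\leq s\},\text{ for every }s>0.
\]
Let $\tau>0$ be such that $\{G\leq\tau\}\neq\emptyset$. Then there is a pair
$(v,\rho)$ such that $v=u$ on $F\cup\{G\leq\tau\}$ and
\begin{equation}
\rho_{B}^{\ast}\leq\frac{D^{5}}{N}\,(S+A)\,\tau\,h\label{key}
\end{equation}
for every ball $B$ that meets $\{G\leq\tau\}$.
\end{lemma}

\begin{proof}
Approximating $h$ from below by step functions, and multiplying by a factor at
most one, we find $a_{k}>0$ and $t_{k}\in(0,1]$, $1\leq k\leq m$, such that
\[
h_{0}:=\sum_{k}a_{k}\chi_{(0,t_{k})}\leq h,\qquad
\Vert h_{0}\Vert_{q,1}=\sum_{k}a_{k}t_{k}^{1/q}=N.
\]
Put $S=\sum_{k}a_{k}/\inf h$, and define weights, levels and open sets by
\[
\theta_{k}=\frac{a_{k}t_{k}^{1/q}}{N},\qquad
s_{k}=\tau\left(\frac{D^{5}}{t_{k}}\right)^{1/q},\qquad E_{k}=\{G>s_{k}\}.
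\]
Then $\sum_{k}\theta_{k}=1$, $s_{k}\geq\tau$ and
$\theta_{k}s_{k}\leq D^{5}\tau a_{k}/N$.

Let $u_{k}$ be an $As_{k}$-Lipschitz (McShane) extension to $\Omega$ of the
restriction of $u$ to $F\cup\{G\leq s_{k}\}$, and set
\[
v=\sum_{k}\theta_{k}u_{k},\qquad
\rho=\sum_{k}\theta_{k}\left(g\chi_{\Omega\setminus E_{k}}
+As_{k}\chi_{E_{k}}\right).
\]
By the gluing rule $(v,\rho)$ is a pair. Since the weights add up to one,
$v=u$ on $F\cup\{G\leq\tau\}$. Moreover, $g\leq G\leq s_{k}$ a.e.\ outside
$E_{k}$, and therefore
\begin{equation}
\rho\leq\sum_{k}\theta_{k}s_{k}(1+A\chi_{E_{k}})\leq\frac{D^{5}\tau}{N}
\Big(\sum_{k}a_{k}+A\sum_{k}a_{k}\chi_{E_{k}}\Big)\quad\text{a.e.}
\label{rho}
\end{equation}

Suppose that $B$ meets $\{G\leq\tau\}$. Lemma \ref{standard}(a), applied with
$f=g^{q}$, $a=\tau^{q}$ and $s=s_{k}^{q}$, gives
$\mu(B\cap E_{k})\leq t_{k}\mu(B)$. The sets $E_{k}$ are totally ordered by
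inclusion, so
\[
\Big(\sum_{k}a_{k}\chi_{E_{k}}\Big)_{B}^{\ast}
=\sum_{k}a_{k}\chi_{(0,\,\mu(B\cap E_{k})/\mu(B))}\leq h_{0}\leq h.
\]
Since also $\sum_{k}a_{k}\leq Sh$, rearranging (\ref{rho}) yields (\ref{key}).
\end{proof}

\subsection{From one admissible function to a Poincar\'{e} inequality}

When $N$ is large, the term containing $A$ in (\ref{key}) can be absorbed.

\begin{proposition}
\label{gap}Let $1<q<\infty$. Suppose that $h$ is admissible, $\inf h>0$ and
\[
\Vert h\Vert_{q,1}>18D^{8}.
\]
Then there is a constant $S_{0}=S_{0}(h,q,D)>0$ such that, for all pairs
$(u,g)$ and all $x,y\in\Omega$,
\begin{equation}
|u(x)-u(y)|\leq S_{0}\,d(x,y)\max\{M_{q}g(x),M_{q}g(y)\}.\label{point}
\end{equation}
Moreover, $\Omega$ supports the $q$-Poincar\'{e} inequality.
\end{proposition}

\begin{proof}
Let $N=18D^{8}$ and let $S_{0}=S(h,q,N)$ be the constant of Lemma
\ref{average}. To prove (\ref{point}) we may assume that $\inf g>0$, since we
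can replace $g$ by $g+\delta$ and let $\delta\rightarrow0$. Put $G=M_{q}g$. As
$u$ is Lipschitz,
\[
A=\sup_{x\neq y}\frac{|u(x)-u(y)|}{d(x,y)\max\{G(x),G(y)\}}<\infty,
\]
and $u$ is $As$-Lipschitz on $\{G\leq s\}$ for every $s>0$.

Fix $x\neq y$, let $\tau=\max\{G(x),G(y)\}$, and let $(v,\rho)$ be given by
Lemma \ref{average} with $F=\emptyset$. If $B$ is centered at $x$ or at $y$,
then (\ref{key}) holds for the ball $\lambda B$. Since $h$ is admissible, it
follows that $\osc(v,B)\leq D^{5}N^{-1}(S_{0}+A)\tau$. Lemma
\ref{standard}(b) now gives
\[
|u(x)-u(y)|=|v(x)-v(y)|\leq\frac{9D^{8}}{N}(S_{0}+A)\,\tau\,d(x,y)
=\frac{S_{0}+A}{2}\,\tau\,d(x,y).
\]
Taking the supremum over $x,y$ we find $A\leq(S_{0}+A)/2$. Hence
$A\leq S_{0}$, which is (\ref{point}).

The maximal functions in (\ref{point}) are global, and we localize them by one
more truncation. Let $B$ be a ball of radius $r$, and put
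$\Lambda=4S_{0}+1$ and $G_{0}=M_{q}(g\chi_{\Lambda B})$. Given $x,y\in B$ with
$a=u(x)-u(y)>0$, consider
\[
w=\min\left\{(u-u(y))_{+},\;
a\Big(1-\frac{d(\cdot,B)}{4S_{0}r}\Big)_{+}\right\}.
\]
Then $w(x)=a$, $w(y)=0$, and $w=0$ outside $\Lambda B$. Consequently
$g\chi_{\Lambda B}+a/(4S_{0}r)$ is an upper gradient of $w$, and
(\ref{point}) yields
\[
a\leq2S_{0}r\Big(G_{0}(x)+G_{0}(y)+\frac{a}{4S_{0}r}\Big).
\]
Thus $|u(x)-u(y)|\leq4S_{0}r(G_{0}(x)+G_{0}(y))$ for all $x,y\in B$. Averaging
in $x$ and $y$, and using (\ref{weak}), we obtain
\[
\osc(u,B)\leq8S_{0}\int_{0}^{1}(G_{0})_{B}^{\ast}(t)\,dt\preceq
\left(\frac{1}{\mu(B)}\int_{\Lambda B}g^{q}d\mu\right)^{1/q}
\int_{0}^{1}t^{-1/q}dt.
\]
The last integral is finite because $q>1$, and $\mu(B)\simeq\mu(\Lambda B)$.
\end{proof}

\section{Proof of Theorem \ref{main}\label{proof}}

The last assertion of the theorem rests on a familiar example (cf.\
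\cite{CHK}). For $1\leq p<\infty$, let $\mathbb{R}_{p}$ denote the real line
with the usual distance and the doubling measure $d\mu=p|x|^{p-1}dx$.

\begin{lemma}
\label{line}The space $\mathbb{R}_{p}$ supports the $L^{p,1}$-Poincar\'{e}
inequality, and every function that is admissible for $\mathbb{R}_{p}$ belongs
to $L^{p,1}$.
\end{lemma}

\begin{proof}
Let $B=(z-r,z+r)$ and let $E\subset B$ be a Borel set. Then
$|E|\preceq r(\mu(E)/\mu(B))^{1/p}$. Indeed, if $|z|\geq2r$ the weight is
comparable to a constant on $B$, while if $|z|<2r$ we have
$\mu(B)\leq2(3r)^{p}$ and $\mu(E)\geq2(|E|/2)^{p}$. Therefore
\[
\osc(u,B)\leq\frac{1}{r}\int_{B}g\,dx
=\frac{1}{r}\int_{0}^{\infty}|B\cap\{g>s\}|\,ds
\preceq\Vert g_{B}^{\ast}\Vert_{p,1}.
\]

Now let $h$ be admissible, let $h_{n}=\min\{h,n\}$, and consider the pair
\[
g(x)=h_{n}(x^{p})\chi_{(0,1)}(x),\qquad u(x)=\int_{-\infty}^{x}g(y)\,dy,
\]
on the ball $B=(-2,2)$. Since $\mu\{g>s\}=|\{h_{n}>s\}|$ and
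$\mu(\lambda B)\geq1$, we have $g_{\lambda B}^{\ast}\leq h$, and so
$\osc(u,B)\leq1$. On the other hand, $u=0$ on $(-2,0)$ and
$u=\Vert h_{n}\Vert_{p,1}$ on $(1,2)$, and each of these intervals has measure
at least $\mu(B)/4$. Hence $\Vert h_{n}\Vert_{p,1}\leq8$, and it remains to
let $n\rightarrow\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\rightarrow(iv)$. The function $h$ is admissible and
$\Vert h\Vert_{p,1}=\infty$. By Lemma \ref{germ}, applied with an $m$ such
that $h(1/m)>0$, we may assume that $\inf h>0$. By (\ref{limits}) there is
$q\in(1,p)$ with $\Vert h\Vert_{q,1}>18D^{8}$, and Proposition \ref{gap}
applies.

$(iv)\rightarrow(iii)$. This is H\"{o}lder's inequality.

$(iii)\rightarrow(ii)$. Take $X=L^{p}$, which is not contained in $L^{p,1}$
since $p>1$.

$(ii)\rightarrow(i)$. Choose $f\in X\setminus L^{p,1}$ and let
$h=f^{\ast}/(C\Vert f\Vert_{X})$, where $C$ is the constant in (\ref{XPI}).

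Finally, inclusions between Banach function spaces are automatically
continuous (cf.\ \cite[Chapter 1]{BS}). So, by Lemma \ref{line},
$\mathbb{R}_{p}$ supports the $X$-Poincar\'{e} inequality for every
$X\subset L^{p,1}$. By the same lemma (i) fails on $\mathbb{R}_{p}$, and
therefore so does (iii).
\end{proof}

\begin{remark}
The exponent $q$ and the constants in (iv) depend only on $D$, $p$ and $h$.
The step $(ii)\rightarrow(i)$ only uses that $\Vert\cdot\Vert_{X}$ is monotone
and homogeneous, so quasi-normed spaces may be allowed in (ii).
\end{remark}

\section{Poincar\'{e} Inequalities and Fat Sets in r.i.\ spaces\label{ri}}

By a r.i.\ space we mean a rearrangement invariant Banach function space on
$(0,1)$ in the sense of \cite{BS}. In particular,
$L^{\infty}\subset X\subset L^{1}$. We let
\[
p_{X}=\sup\{q\geq1:X\subset L^{q}\}\in[1,\infty].
\]
We say that one Poincar\'{e} inequality \emph{implies} another if every
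doubling space that supports the first one also supports the second. All our
counterexamples are complete and geodesic, so nothing changes if only such
spaces are considered.

\begin{definition}
The $X$-Poincar\'{e} inequality is open ended if, for every doubling space
that supports it, there are $\theta\in(0,1)$ and $\lambda\geq1$ such that
\begin{equation}
\osc(u,B)\preceq\big\Vert(g_{\lambda B}^{\ast})^{\theta}
\big\Vert_{X}^{1/\theta}.\label{open}
\end{equation}
\end{definition}

For $X=L^{p}$, (\ref{open}) is the $\theta p$-Poincar\'{e} inequality, so this
is the notion of \cite{KZ}.

\begin{theorem}
\label{class}Let $X$ be a r.i.\ space and let $1<p<\infty$.

(a) The $X$-Poincar\'{e} inequality implies the $p$-Poincar\'{e} inequality if
and only if $X\not\subset L^{p,1}$.

(b) The $p$-Poincar\'{e} inequality implies the $X$-Poincar\'{e} inequality if
and only if $p\leq p_{X}$.

(c) The $X$-Poincar\'{e} inequality is open ended if and only if either
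$p_{X}=\infty$, or $p_{X}<\infty$ and $X\not\subset L^{p_{X},1}$.
\end{theorem}

\begin{proof}
(a) is contained in Theorem \ref{main}.

(b) Let $p\leq p_{X}$. A space with the $p$-Poincar\'{e} inequality supports
the $q$-Poincar\'{e} inequality for some $q<p$, and $X\subset L^{q}$.
Conversely, suppose that the implication holds and let $1\leq s<p$. Since
$L^{p}\subset L^{s,1}$, the space $\mathbb{R}_{s}$ supports the
$p$-Poincar\'{e} inequality, and hence the $X$-Poincar\'{e} inequality. So for
each $f\in X$ a positive multiple of $f^{\ast}$ is admissible for
$\mathbb{R}_{s}$, and Lemma \ref{line} gives $X\subset L^{s,1}\subset L^{s}$.
Thus $p\leq p_{X}$.

(c) Suppose that the condition holds and that $\Omega$ supports (\ref{XPI}).
If $X=L^{\infty}$, then (\ref{open}) and (\ref{XPI}) coincide. Otherwise we
claim that $\Omega$ supports the $q$-Poincar\'{e} inequality for some
$q<p_{X}$. If $p_{X}<\infty$, then $p_{X}>1$, because
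$X\subset L^{1}=L^{1,1}$, and the claim is Theorem \ref{main}. If
$p_{X}=\infty$, take an unbounded $f\in X$. A positive multiple of
$1+f^{\ast}$ is admissible, and the claim follows from (\ref{limits}) and
Proposition \ref{gap}. Now choose $s\in(q,p_{X})$ and $\theta=q/s$. Then
(\ref{open}) holds, since
\[
\Vert g_{\lambda B}^{\ast}\Vert_{q}
=\big\Vert(g_{\lambda B}^{\ast})^{\theta}\big\Vert_{s}^{1/\theta}
\preceq\big\Vert(g_{\lambda B}^{\ast})^{\theta}\big\Vert_{X}^{1/\theta}.
\]

Suppose instead that $s=p_{X}<\infty$ and $X\subset L^{s,1}$. Then
$\mathbb{R}_{s}$ supports (\ref{XPI}). Given $\theta\in(0,1)$, choose
$f\in X\setminus L^{s/\theta}$. If (\ref{open}) were valid on
$\mathbb{R}_{s}$, a positive multiple of $(f^{\ast})^{1/\theta}$ would be
admissible. This function is not even in $L^{s}$, contrary to Lemma
\ref{line}.
\end{proof}

\begin{corollary}
\label{scales}Let $1<p<\infty$, and let $X=L^{p,s}$, $1\leq s\leq\infty$, or
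$X=L^{p}(\log L)^{\alpha}$, $\alpha\in\mathbb{R}$. If $s>1$, respectively
$\alpha\leq p-1$, then the $X$-Poincar\'{e} inequality is open ended and
equivalent to the $p$-Poincar\'{e} inequality. In the remaining cases it has
neither property.
\end{corollary}

\begin{proof}
In all cases $p_{X}=p$, so we only have to decide whether $X\subset L^{p,1}$.
Recall that $f\in L^{p}(\log L)^{\alpha}$ if and only if
$\int_{0}^{1}f^{\ast}(t)^{p}\log^{\alpha}(e/t)\,dt<\infty$. For $\alpha>p-1$
the inclusion follows from H\"{o}lder's inequality. For $s>1$ and for
$\alpha\leq p-1$, the function
\[
\frac{\chi_{(0,e^{-e})}(t)}{t^{1/p}\log(1/t)\log\log(1/t)}
\]
belongs to $X$ but not to $L^{p,1}$.
\end{proof}

\begin{remark}
On a complete connected Riemannian manifold the parabolic Harnack inequality
is equivalent to volume doubling together with the $2$-Poincar\'{e} inequality
(cf.\ \cite{Gr}, \cite{SC}, and \cite{HK} for the equivalence of the different
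forms of the latter). By Corollary \ref{scales}, the $L^{2}$ norm of the
gradient in this characterization can be replaced by the larger norm of
$L^{2}\log L$, or of $L^{2,s}$ with $1<s<2$.
\end{remark}

We turn to the modular inequality (\ref{PsiPI}). By a Young function we mean a
convex $\Psi:[0,\infty)\rightarrow[0,\infty)$ that vanishes exactly at $0$. No
doubling condition is imposed on $\Psi$ or on its conjugate. A positive
function $\psi$ on $(0,\infty)$ is almost increasing if $\psi(a)\leq L\psi(b)$
for some $L$ and all $a\leq b$. The lower index of $\Psi$ is
\[
i(\Psi)=\sup\{s\geq1:\Psi(t)/t^{s}\text{ is almost increasing}\}.
\]
We shall use the following observation, which is obtained by iteration. If
$\psi(t)=\Psi(t)/t^{p}$ is almost increasing and $T>1$, then
\begin{equation}
\psi(Ta)\geq2\psi(a)\text{ for all }a>0\quad\Longrightarrow\quad
i(\Psi)\geq p+\frac{\log2}{\log T}.\label{index}
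\end{equation}
The next result is the counterpart for metric spaces of the description of
Orlicz weights in \cite{KT}. The substance of its last assertion is
\cite[Theorem 1.5]{EB1}.

\begin{theorem}
\label{orlicz}Let $\Psi$ be a Young function. If $p=i(\Psi)<\infty$, then
$\Omega$ supports (\ref{PsiPI}) if and only if it supports the
$p$-Poincar\'{e} inequality. If $i(\Psi)=\infty$, then $\Omega$ supports
(\ref{PsiPI}) if and only if it supports the $q$-Poincar\'{e} inequality for
some $q<\infty$.
\end{theorem}

\begin{proof}
We begin with sufficiency. When $i(\Psi)=1$ it is Jensen's inequality. When
$i(\Psi)>1$ we may assume, by Theorem \ref{main}, that $\Omega$ supports the
$q$-Poincar\'{e} inequality for some $q<i(\Psi)$. Then $\Psi(t)/t^{q}$ is
almost increasing, so that $g^{q}\leq a^{q}(1+L\Psi(g)/\Psi(a))$ for every
$a>0$. Averaging over $\lambda B$ and letting $a$ decrease to
$\Psi^{-1}((\Psi(g))_{\lambda B})$, we get (\ref{PsiPI}).

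Conversely, suppose that (\ref{PsiPI}) holds with a constant $C\geq1$. Let us
call a non-increasing function $h\geq0$ \emph{normalized} if
\[
\int_{0}^{1}\Psi(ah(t))\,dt\leq\Psi(a)\quad\text{for some }a>0.
\]
In that case $h/C$ is admissible, as we see by applying (\ref{PsiPI}) to the
pair $(aCu,aCg)$. By convexity $(1+h)/2$ is normalized as well. Put
$K=36CD^{8}$. Proposition \ref{gap} shows that, for $1<q<\infty$, the
$q$-Poincar\'{e} inequality holds as soon as some normalized $h$ satisfies
$\Vert h\Vert_{q,1}>K$. We note that, for $a>0$ and $T\geq1$, the functions
\[
h_{a,T}=T\chi_{(0,\,\Psi(a)/\Psi(Ta))}
\]
are normalized. Taking $h_{1,2K}$ and using (\ref{limits}), we obtain the
$q$-Poincar\'{e} inequality for large $q$. This settles the case
$i(\Psi)=\infty$.

Let $1<p=i(\Psi)<\infty$, and suppose that the $p$-Poincar\'{e} inequality
fails. Then $\Vert h\Vert_{p,1}\leq K$ for every normalized $h$. Write
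$\psi(t)=\Psi(t)/t^{p}$. The choice $h=h_{a,T}$ gives
$\psi(a)\leq K^{p}\psi(Ta)$, so $\psi$ is almost increasing. Next fix $a>0$
and $m\in\mathbb{N}$, and put $R=K^{p}\psi(2^{m}a)/\psi(a)\geq1$. Then
\[
\Psi(2^{k}a)\leq2^{kp}R\,\Psi(a),\quad1\leq k\leq m.
\]
Let $h$ be the non-increasing function that takes the value $2^{k}$ on an
interval of length $2^{-kp}/(mR)$, for $1\leq k\leq m$, and vanishes
elsewhere. It is normalized, and therefore
\[
K\geq\sum_{k=1}^{m}\int_{2^{k-1}}^{2^{k}}|\{h>s\}|^{1/p}ds
\geq\frac{m}{2}\,(mR)^{-1/p}.
\]
Thus $R\geq m^{p-1}(2K)^{-p}$. For a large $m$, independent of $a$, we
conclude that $\psi(2^{m}a)\geq2\psi(a)$. By (\ref{index}) this contradicts
$i(\Psi)=p$.

Finally, let $i(\Psi)=1$. Fix a pair $(u,g)$, a ball $B$, and numbers
$s>2g_{\lambda B}$ and $T>\max\{1,\sup g/s\}$. Since $\Psi(t)/t$ is
non-decreasing, (\ref{index}) provides $a>0$ with $\Psi(Ta)\leq2T\Psi(a)$. By
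convexity $\Psi(ag/s)\leq2\Psi(a)g/s$, and the mean of this function on
$\lambda B$ is at most $\Psi(a)$. Applying (\ref{PsiPI}) to $(au/s,ag/s)$ we
find $\osc(u,B)\leq Cs$. Hence $\osc(u,B)\leq2Cg_{\lambda B}$.
\end{proof}

Our last application concerns capacity density conditions. From now on
$\Omega$ is unbounded and $F\subset\Omega$ is closed and nonempty.

\begin{definition}
The set $F$ is uniformly $X$-fat if there is $c>0$ such that
\[
r\Vert g_{2B}^{\ast}\Vert_{X}\geq c
\]
whenever $B=B(w,r)$ with $w\in F$, and $(\varphi,g)$ is a pair with
$\varphi=1$ on $\{x\in F:d(x,w)\leq r\}$ and $\varphi=0$ outside $2B$.
\end{definition}

For $X=L^{p}$ this is the usual uniform $p$-fatness. Lewis \cite{Le} proved
that in $\mathbb{R}^{n}$ it is open ended for $p>1$, and his theorem was
extended to spaces with a Poincar\'{e} inequality in \cite{BMS}. As in
\cite{EV}, we pass through a pointwise Hardy inequality.

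\begin{theorem}
\label{fat}Let $1<p<\infty$ and let $X$ be a r.i.\ space.

(a) Suppose that $X\not\subset L^{p,1}$ and that $\Omega$ supports the
$p$-Poincar\'{e} inequality. Then every uniformly $X$-fat set is uniformly
$q$-fat for some $q<p$.

(b) If $X\subset L^{p,1}$ and $n\geq p$, then $\mathbb{R}^{n}$ contains a
uniformly $X$-fat set of zero $p$-capacity.
\end{theorem}

\begin{proof}
(a) Take $f\in X\setminus L^{p,1}$ and let
$h(t)=\min\{1+f^{\ast}(t),t^{-1/p}\}$. Then $h\in X$ and $h\geq1$. Moreover,
$h\notin L^{p,1}$. This is clear if $h=1+f^{\ast}$ near $0$. Otherwise
$h(t_{j})=t_{j}^{-1/p}$ along a sequence $t_{j}\rightarrow0$, and then
$h(t)t^{1/p}\geq1/2$ on each interval $(t_{j}/2,t_{j})$. Since $h\in L^{s}$
for all $s<p$, Theorem \ref{main} shows that $h/K$ is admissible for some
$K>0$.

Let $F$ be uniformly $X$-fat. We claim that there is a constant $C_{0}>0$ such
that
\begin{equation}
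|v(x)|\leq C_{0}\,d(x,F)\label{boundary}
\end{equation}
whenever $(v,\rho)$ is a pair, $v=0$ on $F$, and $\rho_{B}^{\ast}\leq h$ for
all balls $B$ containing $x$. We may assume that $a=v(x)>0$. Let $r=2d(x,F)$
and choose $w\in F$ such that $x\in B=B(w,r)$. Since
$2B\subset B(x,3r)\subset4B$, Lemma \ref{standard}(b) and Chebyshev's
inequality show that $Z=2B\cap\{v<a/2\}$ satisfies
\[
\mu(Z)\leq t\mu(2B),\quad\text{where }t=18D^{2}Kr/a.
\]
The function
\[
\varphi=\min\{1,\;(2-d(\cdot,w)/r)_{+},\;(1-2v/a)_{+}\}
\]
is a test function in the definition of fatness. It vanishes outside $Z$, so
it has the upper gradient $(1/r+2\rho/a)\chi_{Z}$. Consequently, if $t<1$,
\[
c\leq\Big\Vert\chi_{(0,t)}+\frac{2r}{a}h\Big\Vert_{X}
\leq\Big(\frac{1}{h(t)}+\frac{2r}{a}\Big)\Vert h\Vert_{X}.
\]
As $h$ is unbounded, the right hand side tends to zero with $r/a$. So $r/a$ is
bounded from below, which proves (\ref{boundary}).

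Let $N=2C_{0}D^{5}$ and use (\ref{limits}) to choose $q\in(1,p)$ with
$\Vert h\Vert_{q,1}>\max\{N,18KD^{8}\}$. By Proposition \ref{gap},
(\ref{point}) holds with some constant $S_{0}$. Let $(u,g)$ be a pair with
$u=0$ on $F$ and $\inf g>0$, and put
\[
G=M_{q}g,\qquad A=\sup_{x\notin F}\frac{|u(x)|}{d(x,F)\,G(x)}<\infty
\]
(with $A=0$ if $F=\Omega$). Then $u$ is $(A+S_{0})s$-Lipschitz on
$F\cup\{G\leq s\}$ for every $s>0$. Given $x\notin F$, Lemma \ref{average}
with $\tau=G(x)$, followed by (\ref{boundary}) for a multiple of the resulting
pair $(v,\rho)$, gives
\[
|u(x)|=|v(x)|\leq\tfrac{1}{2}(S+S_{0}+A)\,G(x)\,d(x,F).
\]
Hence $A\leq S+S_{0}$. Removing the restriction $\inf g>0$ as before, and
setting $S_{1}=S+S_{0}+1$, we arrive at
\begin{equation}
|u(x)|\leq S_{1}\,d(x,F)\,M_{q}g(x),\quad x\in\Omega,\label{hardy}
\end{equation}
for all pairs with $u=0$ on $F$.

It remains to deduce that $F$ is uniformly $q$-fat. Let $(\varphi,g)$ be a
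test pair for $B=B(w,r)$. By the gluing rule we may assume that $\varphi\leq1$
and that $g=0$ outside $2B$. Put $\sigma=1/(5S_{1})$ and
$\delta=1/(12S_{1})$. We claim that the set $\{M_{q}g>\delta/r\}$ contains
$\sigma B$ or $5B\setminus2B$. If not, choose points $x\in\sigma B$ and
$y\in5B\setminus2B$ outside this set. The function
\[
u=\min\{1-\varphi,\;(1-d(\cdot,w)/r)_{+}\}
\]
vanishes on $F$ and has the upper gradient $g+1/r$. By (\ref{hardy}),
$u(x)\leq2S_{1}\sigma=2/5$. The second entry of the minimum is at least $4/5$
at $x$, so $\varphi(x)\geq3/5$. But $\varphi(y)=0$, and (\ref{point}) gives
$\varphi(x)\leq6S_{0}\delta\leq1/2$. This contradiction proves the claim.

There is a point $z$ with $3r\leq d(z,w)\leq4r$, for otherwise
$(\chi_{3B},0)$ would be a pair violating (\ref{point}). Thus $5B\setminus2B$
contains the ball $B(z,r)$. By doubling, the claim and (\ref{weak}),
\[
\mu(2B)\preceq\mu\{M_{q}g>\delta/r\}\preceq r^{q}\int_{2B}g^{q}d\mu,
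\]
which is the uniform $q$-fatness of $F$.

(b) Let $F\subset\mathbb{R}^{n}$ be a closed set carrying a measure $\nu$ with
$\nu(B(w,r))\simeq r^{n-p}$ for all $w\in F$ and $r>0$. We can take a point if
$p=n$, and an unbounded self similar Cantor set if $p<n$. Since
$\mathcal{H}^{n-p}$ is locally finite on $F$, this set has zero $p$-capacity
(cf.\ \cite[Theorem 2.27]{HKM}).

Let $B=B(w,r)$ with $w\in F$. For $0<s\leq1$ the set $F\cap3B$ can be covered
by at most $Cs^{p-n}$ balls of radius $sr$, so that
\begin{equation}
|\{x\in2B:d(x,F)<sr\}|\preceq s^{p}|2B|.\label{tube}
\end{equation}
Since $p>1$, summing over dyadic annuli gives
$\int|x-y|^{1-n}d\nu(y)\preceq d(x,F)^{1-p}$. If $(\varphi,g)$ is a test pair
for $B$, then $|\nabla\varphi|\leq g$ a.e., and hence
\[
1=\varphi(y)\preceq\int_{2B}g(x)|x-y|^{1-n}dx,\quad y\in F\cap B.
\]
We integrate with respect to $\nu$, and then use the Hardy-Littlewood
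rearrangement inequality and (\ref{tube}), to find
\[
r^{n-p}\preceq\int_{2B}g(x)\,d(x,F)^{1-p}dx\preceq
r^{n+1-p}\int_{0}^{1}g_{2B}^{\ast}(t)\,t^{1/p}\frac{dt}{t}\preceq
r^{n+1-p}\Vert g_{2B}^{\ast}\Vert_{X}.
\]
Therefore $F$ is uniformly $X$-fat.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}C. Bennett and R. Sharpley, \textsl{Interpolation of Operators},
Academic Press, Boston, 1988.

\bibitem{Bj}J. Bj\"{o}rn, \textsl{Orlicz-Poincar\'{e} inequalities, maximal
functions and $A_{\Phi}$-conditions}, Proc. Roy. Soc. Edinburgh Sect. A 140
(2010), 31--48.

\bibitem{BBK}J. Bj\"{o}rn, S. Buckley and S. Keith, \textsl{Admissible
measures in one dimension}, Proc. Amer. Math. Soc. 134 (2006), 703--705.

\bibitem{BMS}J. Bj\"{o}rn, P. MacManus and N. Shanmugalingam, \textsl{Fat sets
and pointwise boundary estimates for $p$-harmonic functions in metric spaces},
J. Anal. Math. 85 (2001), 339--369.

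\bibitem{CHK}H.-M. Chung, R. A. Hunt and D. S. Kurtz, \textsl{The
Hardy-Littlewood maximal function on $L(p,q)$ spaces with weights}, Indiana
Univ. Math. J. 31 (1982), 109--120.

\bibitem{CM}\c{S}. Costea and M. Miranda Jr., \textsl{Newtonian Lorentz metric
spaces}, Illinois J. Math. 56 (2012), 579--616.

\bibitem{De}N. Dejarnette, \textsl{Self improving Orlicz-Poincar\'{e}
inequalities}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2014.

\bibitem{EB1}S. Eriksson-Bique, \textsl{Characterizing spaces satisfying
Poincar\'{e} inequalities and applications to differentiability}, Geom. Funct.
Anal. 29 (2019), 119--189.

\bibitem{EB2}S. Eriksson-Bique, \textsl{Alternative proof of Keith-Zhong
self-improvement and connectivity}, Ann. Acad. Sci. Fenn. Math. 44 (2019),
407--425.

\bibitem{EV}S. Eriksson-Bique and A. V. V\"{a}h\"{a}kangas,
\textsl{Self-improvement of pointwise Hardy inequality}, Trans. Amer. Math.
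Soc. 372 (2019), 2235--2250.

\bibitem{Gr}A. Grigor'yan, \textsl{The heat equation on noncompact Riemannian
manifolds}, Mat. Sb. 182 (1991), 55--87.

\bibitem{HK}P. Haj{\l}asz and P. Koskela, \textsl{Sobolev met Poincar\'{e}},
Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{He}J. Heinonen, \textsl{Lectures on Analysis on Metric Spaces},
Springer-Verlag, New York, 2001.

\bibitem{HKM}J. Heinonen, T. Kilpel\"{a}inen and O. Martio, \textsl{Nonlinear
Potential Theory of Degenerate Elliptic Equations}, Oxford University Press,
1993.

\bibitem{HeK}J. Heinonen and P. Koskela, \textsl{Quasiconformal maps in metric
spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.

\bibitem{Ke}S. Keith, \textsl{Modulus and the Poincar\'{e} inequality on
metric measure spaces}, Math. Z. 245 (2003), 255--292.

\bibitem{KZ}S. Keith and X. Zhong, \textsl{The Poincar\'{e} inequality is an
open ended condition}, Ann. of Math. 167 (2008), 575--599.

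\bibitem{KT}R. Kerman and A. Torchinsky, \textsl{Integral inequalities with
weights for the Hardy maximal function}, Studia Math. 71 (1982), 277--284.

\bibitem{KLVZ}J. Kinnunen, J. Lehrb\"{a}ck, A. V. V\"{a}h\"{a}kangas and X.
Zhong, \textsl{Maximal function estimates and self-improvement results for
Poincar\'{e} inequalities}, Manuscripta Math. 158 (2019), 119--147.

\bibitem{Le}J. L. Lewis, \textsl{Uniformly fat sets}, Trans. Amer. Math. Soc.
308 (1988), 177--196.

\bibitem{MO}J. Mart\'{\i}n and W. A. Ortiz, \textsl{A note on rearrangement
Poincar\'{e} inequalities and the doubling condition}, arXiv:2305.12873.

\bibitem{Ma}V. G. Maz'ya, \textsl{Sobolev Spaces}, Springer-Verlag, Berlin,
1985.

\bibitem{SC}L. Saloff-Coste, \textsl{A note on Poincar\'{e}, Sobolev, and
Harnack inequalities}, Internat. Math. Res. Notices (1992), no. 2, 27--38.

\bibitem{Tu}H. Tuominen, \textsl{Orlicz-Sobolev spaces on metric measure
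spaces}, Ann. Acad. Sci. Fenn. Math. Diss. 135 (2004).

\end{thebibliography}
\end{document}
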